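\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Holonomies with prescribed linear part]{Holonomies of nondegenerate germs of holomorphic foliations with prescribed linear part}
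\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

We study which germs of biholomorphism of $(\C^n,0)$ are the holonomy of the $x$-axis for a system $x'=x$, $y'=Ay+\cdots$ with a given matrix $A$. Rib\'on and Rosas found a sufficient formal condition when the eigenvalues of $A$ have negative real part.

We give a necessary and sufficient condition, involving only a finite jet of the germ, whenever a real line through the origin separates $1$ from the spectrum of $A$. This is the largest open set of matrices on which a formal criterion decides the question.

Outside this set the answer is governed by a central block of $A$. Assuming a Brjuno condition, and that no two eigenvalues differ by a non-zero integer, we determine exactly the matrices for which every germ with linear part $e^{2\pi iA}$ is a holonomy. In particular, already for saddles in $\C^3$ without small divisors, realization can be formally unobstructed and analytically impossible.

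\section{Introduction}

Fix $A\in\gl(n,\C)$. We study the germs of foliation of $(\C^{n+1},0)$ given by
\begin{equation}\label{system}
\begin{aligned}
x'&=x\\
y'&=Ay+G(x,y),
\end{aligned}
\end{equation}
where $y\in\C^n$ and $G$ is holomorphic, with $G(x,0)=0$ and $dG(0)=0$. The $x$-axis is a separatrix. Going once counterclockwise around the origin in this axis produces an element of $\diff(\C^n,0)$, well defined up to conjugation, called the holonomy of the system.

\begin{defn}
A germ $h\in\diff(\C^n,0)$ is \emph{$A$-realizable} if it is holomorphically conjugate to the holonomy of a system \eqref{system}. The matrix $A$ is \emph{universal} if every $h$ with $dh(0)=e^{2\pi iA}$ is $A$-realizable.
\end{defn}

For $n=1$, every negative number is universal, by the work of Martinet and Ramis \cite{MR} and of P\'erez-Marco and Yoccoz \cite{PY}. In higher dimension resonances intervene. We may take $A=A_s+A_N$ in upper triangular Jordan form, with $A_s=\diag(\mu_1,\dots,\mu_n)$. As in \cite{RR}, put
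\[ R_{j;k}=\mu_k-\langle j,\mu\rangle=\mu_k-j_1\mu_1-\dots-j_n\mu_n,\qquad j\in\Z_{\ge0}^n,\quad 1\le k\le n. \]

\begin{defn}
A pair $(j;k)$ with $|j|\ge1$ is a \emph{resonance} of degree $|j|$ if $R_{j;k}\in\Z$. It is \emph{negative} if $R_{j;k}<0$. Let $\mathcal I$ be the set of resonances with $R_{j;k}\ge0$ and $|j|+R_{j;k}\ge2$. A germ $h$ is \emph{$A$-admissible} if it is formally conjugate to a formal map
\begin{equation}\label{admissible}
f(y)=e^{2\pi iA}y+\sum_{(j;k)\in\mathcal I}a_{j;k}\,y^je_k .
\end{equation}
\end{defn}

Unlike \cite{RR}, we count resonances of degree one. There is a negative one exactly when two eigenvalues differ by a non-zero integer, and only then can the sum in \eqref{admissible} contain linear terms. If no resonance of degree at least two is negative, every $h$ with $dh(0)=e^{2\pi iA}$ is $A$-admissible by the Poincar\'e--Dulac theorem.

Rib\'on and Rosas \cite[Theorem 5]{RR} proved that, if all $\re\mu_k<0$, a germ formally conjugate to a map \eqref{admissible} with linear part $e^{2\pi iA}$ is $A$-realizable. They also showed by an example that a negative resonance can prevent realization. To our knowledge this is the best previous result for $n\ge2$. Our first theorem turns it into a characterization, valid on a larger set of matrices.

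\begin{thm}\label{thmA}
Suppose that $0$ is not in the convex hull of $-1,\mu_1,\dots,\mu_n$. Then $h\in\diff(\C^n,0)$ is $A$-realizable if and only if it is $A$-admissible. There are finitely many negative resonances, and if $\nu\ge1$ bounds their degrees, realizability depends only on the $\nu$-jet of $h$.
\end{thm}

The hypothesis says that some real line through $0$ strictly separates $1$ from the spectrum of $A$. In \cite{RR} this line is the imaginary axis. To treat the remaining matrices, consider
\[ \mathcal C=\R_{\ge0}\cdot(-1)+\R_{\ge0}\,\mu_1+\dots+\R_{\ge0}\,\mu_n,\qquad W=\mathcal C\cap(-\mathcal C). \]
Thus $W$ is $\{0\}$, a real line, or $\C$. Order the Jordan blocks so that the eigenvalues in $W$ are $\mu_1,\dots,\mu_p$. The hypothesis of Theorem \ref{thmA} is equivalent to $p=0$. Write $y=(u,v)\in\C^p\times\C^{n-p}$ and, accordingly, $j=(j',j'')$. We call the upper left $p\times p$ block of $A$ the \emph{central block}, and we call $(j;k)$ \emph{central} if $j''=0$ and $k\le p$. Let $\omega_d(s)$ be the minimum of $1$ and the non-zero numbers $\dist(R_{j;k},\Z)$ with $1\le|j|\le s$ and $|j''|\le d$. We use two conditions.
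\begin{itemize}
\item[(B)] For every $d\ge1$, $\sum_{r\ge0}2^{-r}\log\bigl(1/\omega_d(2^r)\bigr)<\infty$.
\item[(C)] The central block is diagonal, and every central resonance has $|j|=1$ and $R_{j;k}=0$.
\end{itemize}
Both hold automatically if $p=0$. The Brjuno-type condition (B) also holds for almost every $A$ and, by Liouville's inequality, for every $A$ with algebraic eigenvalues.

\begin{thm}\label{thmB}
If $A$ satisfies {\rm(B)} and {\rm(C)}, then $h\in\diff(\C^n,0)$ is $A$-realizable if and only if it is $A$-admissible.
\end{thm}

The converse below needs no arithmetic hypothesis.

\begin{thm}\label{thmC}
Suppose that $A$ is universal and that no two of its eigenvalues differ by a non-zero integer. Then $A$ has no negative resonances and satisfies {\rm(C)}. Moreover, there is $K_0>1$ such that
\begin{equation}\label{cremer}
|m-R_{j;k}|\ge K_0^{-|j|}
\end{equation}
for all $m\in\Z$ and $|j|\ge2$ such that $m<0$ or $(j;k)$ is central.
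\end{thm}

Together, Theorems \ref{thmB} and \ref{thmC} give the following classification.

\begin{cor}\label{corD}
Suppose that $A$ satisfies {\rm(B)} and that no two of its eigenvalues differ by a non-zero integer. Then $A$ is universal if and only if it has no negative resonances and satisfies {\rm(C)}.
\end{cor}

For example, the matrices
\[ \diag(i,-i),\qquad \diag(\sqrt2,-1),\qquad \diag(i,-i\sqrt2,-1) \]
define saddles, have no negative resonances and fall outside Theorem \ref{thmA}. The first two have central resonances of degree at least two, so they are not universal, although every germ with the right linear part is admissible. The third is universal.

Theorem \ref{thmC} also shows that the open set in Theorem \ref{thmA} cannot be enlarged.

\begin{cor}\label{corE}
If $0$ is in the convex hull of $-1,\mu_1,\dots,\mu_n$, then there are matrices $A'$ arbitrarily close to $A$ for which some formally linearizable germ with linear part $e^{2\pi iA'}$ is not $A'$-realizable.
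\end{cor}

Let us say what is left open. We do not prove the necessity of (C) when two eigenvalues differ by a non-zero integer, and there is a gap between (B) and \eqref{cremer}. This gap contains a classical problem. If $1,\mu_1,\dots,\mu_n$ are positive and rationally independent, Poincar\'e's theorem linearizes every system \eqref{system}. Then $A$ is universal exactly when all germs with linear part $e^{2\pi iA}$ are linearizable. As far as we know, the optimal arithmetic condition for this is known only for $n=1$ \cite{Yo}.

The proof in \cite{RR} uses surgery and the integration of an almost complex structure. We instead realize $h$ near the circle $\{|x|=1,\ y=0\}$ and then eliminate the negative powers of $x$. This is the existence counterpart of the argument by which Diaw and Loray \cite{DL} and Chaves \cite{Ch} extend conjugacies from an annulus to a disc.

The paper is arranged as follows. Section \ref{secprel} contains preliminaries, and Section \ref{secformal} solves the formal problem. In Section \ref{secobs} we prove Theorem \ref{thmC} and Corollary \ref{corE}. Section \ref{secmain} reduces Theorems \ref{thmA} and \ref{thmB} to Propositions \ref{converge} and \ref{tail}, which are proved in Sections \ref{secconv} and \ref{sectail}. Section \ref{secapp} applies the results to analytic moduli.

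\section{Resonances and systems along the unit circle}\label{secprel}

\subsection{The cone of the spectrum}

\begin{lem}\label{cone}
\begin{enumerate}
\item There are $c>0$ and $d\ge1$ such that $|m-R_{j;k}|\ge c|j''|$ for all integers $m<0$ and all $(j;k)$ with $|j''|>d$.
\item If $j''=0$ and $R_{j;k}\in\Z_{\ge0}$, then $k\le p$.
\item Under {\rm(C)}, for each $e$ there are finitely many resonances with $|j''|\le e$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $\mathcal C$ in $\C/W$ is a finitely generated cone containing no line. So there is a real linear form $\ell$ on $\C$ that vanishes on $W$ and satisfies $\ell(-1)\ge0$ and $\ell(\mu_k)\ge1$ for $k>p$. For $m<0$ we get $\ell(m-R_{j;k})\ge|j''|-\ell(\mu_k)$, which gives (1). In (2) we have $\ell(\mu_k)=-R_{j;k}\,\ell(-1)\le0$, so $k\le p$.

For (3), fix $j''$ and $k$. Suppose that two distinct multi-indices $\alpha\le\tilde\alpha$, in the componentwise order, give resonances $((\alpha,j'');k)$ and $((\tilde\alpha,j'');k)$. Then $((\tilde\alpha-\alpha+e_1,0);1)$ is a central resonance of degree at least two, contrary to (C). A set of pairwise incomparable elements of $\Z_{\ge0}^p$ is finite by Dickson's lemma.
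\end{proof}

\subsection{Systems and equivalences}
Let $\cA$ be the ring of germs of holomorphic functions along $\mathbb S^1\times\{0\}\subset\C\times\C^n$. Let $\widehat\cA$ be the ring of formal series in $y$ whose coefficients are holomorphic near $\mathbb S^1$. Their elements have expansions $f=\sum f_{m,j}x^my^j$ with $m\in\Z$. We denote by $\Pi_+f$ and $\Pi_-f$ the parts with $m\ge0$ and $m<0$, and call $f$ \emph{regular} if $\Pi_-f=0$. The regular elements of $\cA$ are the functions holomorphic near $\overline{\mathbb D}\times\{0\}$.

A \emph{system} is an $X\in\cA^n$ with $X(x,0)=0$. It stands for the equations $x'=x$, $y'=X(x,y)$. Let $T^X_t$ be the map $y(0)\mapsto y(t)$ defined by $dy/dt=2\pi iX(e^{2\pi it},y)$. The holonomy of $X$ is $T_1^X$, and $T^X_{t+1}=T^X_t\circ T^X_1$. After a rescaling of $x$, the systems \eqref{system} are exactly the regular systems with \emph{residue} $\partial_yX(0,0)=A$.

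An \emph{equivalence} from $X$ to $Y$ is a $\Phi\in\cA^n$, with $\Phi(x,0)=0$ and $\partial_y\Phi(x,0)$ invertible on $\mathbb S^1$, such that
\begin{equation}\label{equiv}
x\,\partial_x\Phi+\partial_y\Phi\cdot X=Y(x,\Phi).
\end{equation}
In this case $\Phi(1,\cdot)$ conjugates the holonomies. The same definitions apply to $\widehat\cA$. Conversely, for any $\varphi\in\diff(\C^n,0)$, the family
\begin{equation}\label{lift}
\Phi_t=T_t^Y\circ\varphi\circ(T_t^X)^{-1}
\end{equation}
solves \eqref{equiv} with $x=e^{2\pi it}$. If $\varphi\circ T_1^X=T_1^Y\circ\varphi$, it is $1$-periodic in $t$ and so defines an equivalence.

We write $[U,\psi]=\partial_y\psi\cdot U-\partial_yU\cdot\psi$ and
\[ \cL_A\psi=x\,\partial_x\psi+[Ay,\psi],\qquad \cL=\cL_{A_s}. \]
Then $\cL(x^my^je_k)=(m-R_{j;k})\,x^my^je_k$. On the span of the monomials with given $m$ and $|j|$, the operator $\cL_A-\cL$ is nilpotent and commutes with $\cL$.

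For $\rho>1$ and $r>0$ consider the algebra norm
\[ |f|_{\rho,r}=\sum|f_{m,j}|\,\rho^{|m|}r^{|j|}. \]
The norm of a vector will always be the sum of the norms of its components. If $H\in\cA^n$ is $O(|y|^2)$ and $\rho$ is close to $1$, a homothety in $y$ makes $|H|_{\rho,3}$ as small as we wish. If $|\psi|_{\rho,1}\le1$ and $|\tilde\psi|_{\rho,1}\le1$, then
\begin{equation}\label{compose}
|H(x,y+\psi)-H(x,y+\tilde\psi)|_{\rho,1}\le|H|_{\rho,3}\,|\psi-\tilde\psi|_{\rho,1}.
\end{equation}
Indeed, $(y+\psi)^j-(y+\tilde\psi)^j$ is a telescoping sum of $|j|$ terms. Each is a component of $\psi-\tilde\psi$ times $|j|-1$ factors of norm at most $2$, and $|j|2^{|j|-1}\le3^{|j|}$.

\subsection{Suspension}
We use Siu's theorem \cite{Siu}: a closed Stein submanifold of a complex manifold has a Stein open neighborhood.

\begin{lem}\label{suspension}
Every $h\in\diff(\C^n,0)$ is holomorphically conjugate to the holonomy of a system $Y\in\cA^n$.
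\end{lem}

\begin{proof}
Let $B$ be a ball on which $h$ is holomorphic and injective. In $\{-\frac14<\re t<\frac54\}\times B$, identify $(t+1,y)$ with $(t,h(y))$ whenever both points belong to this set. The graph of the identification is closed, so the quotient is a Hausdorff complex manifold. In it, $\{y=0\}$ defines a closed submanifold isomorphic to $\C^*$. Let $\mathcal J$ be its ideal sheaf.

Choose $A_0$ with $e^{2\pi iA_0}=dh(0)$. The components of $e^{2\pi itA_0}y$ are global sections of $\mathcal J/\mathcal J^2$. By Siu's theorem and Cartan's Theorem B, they lift to sections of $\mathcal J$ near the submanifold. We obtain a map $H_t(y)=e^{2\pi itA_0}y+O(|y|^2)$, holomorphic near $[0,1]\times\{0\}$, with $H_{t+1}=H_t\circ h$ for $t$ near $0$. Hence
\[ Y(e^{2\pi it},\cdot)=\frac1{2\pi i}\,(\partial_tH_t)\circ H_t^{-1} \]
defines a system. Since $T_t^Y=H_t\circ H_0^{-1}$, its holonomy is $H_0\circ h\circ H_0^{-1}$.
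\end{proof}

\section{Holonomies of normal forms}\label{secformal}

A \emph{normal form} is a formal regular system $A_sy+N$ with
\begin{equation}\label{normal}
N(x,y)=A_Ny+\sum_{(j;k)\in\mathcal I}b_{j;k}\,x^{R_{j;k}}y^je_k .
\end{equation}
Order the coordinates by decreasing $\re\mu_k$, breaking ties by the index. In this order the linear parts in $y$ of \eqref{normal} and \eqref{admissible} are triangular. Their diagonal entries are $0$ and $\lambda_k:=e^{2\pi i\mu_k}$, respectively. Put $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$. The next lemma is essentially the finite-order construction of \cite[Section 5]{RR}, with linear terms allowed.

\begin{lem}\label{formal}
The holonomy of $A_sy+N$ is $\Lambda\circ\exp(2\pi iN(1,\cdot))$. The holonomies of the normal forms are exactly the maps \eqref{admissible}.
\end{lem}

\begin{proof}
The substitution $y=x^{A_s}z$ turns the system into $z'=N(1,z)$, which proves the formula.

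Give $y^j$ the weight $-\langle j,\mu\rangle$. A formal vector field or diffeomorphism contains only monomials $y^je_k$ with $R_{j;k}\in\Z_{\ge0}$ exactly when the operator it induces on $\C[[y]]$ raises weights by non-negative integers. Such operators form a closed algebra, on which taking the weight-preserving part is a homomorphism.

The exponential is a bijection from formal vector fields with nilpotent linear part onto formal diffeomorphisms with unipotent linear part \cite[Theorem 3.17]{IY}. Both it and its inverse are power series in the induced operators. So they preserve this algebra, and they commute with taking linear parts and weight-preserving parts. Finally, the maps $\Lambda^{-1}\circ f$, with $f$ as in \eqref{admissible}, are exactly the diffeomorphisms in this algebra whose weight-preserving linear part is $e^{2\pi iA_N}$.
\end{proof}

\begin{pro}\label{necessary}
For every regular system $X$ with residue $A$ there is a regular $\Phi\in\widehat\cA^n$ that is an equivalence from a normal form to $X$. In particular, for any $A$, every $A$-realizable germ is $A$-admissible.
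\end{pro}

\begin{proof}
Apply the Poincar\'e--Dulac procedure, with changes of $y$ that preserve $\{y=0\}$. Its homological operator is $\cL_A$. We get a normal form and a solution $\Phi\in\C[[x,y]]^n$ of \eqref{equiv}, with $\Phi(x,0)=0$ and $\partial_y\Phi(0,0)=I$.

The part $\Phi_e$ of degree $e$ in $y$ satisfies a linear equation $x\Phi_e'=M_e(x)\Phi_e+c_e(x)$. Here $M_e$ is holomorphic near $\overline{\mathbb D}$, and so is $c_e$ by induction on $e$. Formal power series solutions of such a Fuchsian equation converge \cite[\S16]{IY}, and by linearity they extend to a neighborhood of $\overline{\mathbb D}$. Moreover,
\[ x(\det\Phi_1)'=\bigl(\tr\partial_yX(x,0)-\tr A\bigr)\det\Phi_1, \]
and the coefficient vanishes at $x=0$. So $\det\Phi_1$ has no zeros. The last assertion follows from Lemma \ref{formal}.
\end{proof}

\section{The central block as an obstruction to realization}\label{secobs}

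Until the end of the proof of Theorem \ref{thmC}, we assume that $A$ is universal and that no two of its eigenvalues differ by a non-zero integer. We start with a nonlinear form of Birkhoff's factorization.

\begin{lem}\label{factor}
For every $F\in\cA^n$ with $F=O(|y|^2)$ there are $\psi,G\in\cA^n$, both $O(|y|^2)$, such that
\begin{equation}\label{basic}
\cL_A\psi+G+\partial_y\psi\cdot G=F(x,y+\psi),\qquad \Pi_+\psi=0,\quad\Pi_-G=0.
\end{equation}
\end{lem}

\begin{proof}
The holonomy of $Ay+F$ is $A$-realizable. By \eqref{lift}, there is an equivalence $\Phi$ from a regular system $X$ with residue $A$ to $Ay+F$. The set $\mathcal I$ has no element of degree one. So, using the linear part of the transformation in Proposition \ref{necessary}, we may assume that $X=Ay+O(|y|^2)$.

The Laurent coefficients $g_m$ of $\partial_y\Phi(x,0)$ then satisfy $mg_m=Ag_m-g_mA$, so $g_m=0$ for $m\ne0$ and $g_0$ commutes with $A$. Replacing $X$ by its image under $g_0$, we get $\Phi=y+\varphi$ with $\varphi=O(|y|^2)$.

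After a homothety, $|\varphi|_{\rho,3}\le\frac12$ for some $\rho>1$. By \eqref{compose}, the map $\chi\mapsto-\Pi_+\varphi(x,y+\chi)$ is a contraction of the set of $\chi=O(|y|^2)$ with $|\chi|_{\rho,1}\le1$. Its fixed point $\chi$ is regular, so $y+\chi$ is an equivalence from a regular system $Ay+G$ to $X$. Composing with $\Phi$ gives the equivalence $y+\psi$, where $\psi=\Pi_-\varphi(x,y+\chi)$. For it, \eqref{equiv} reads as \eqref{basic}.
\end{proof}

\begin{lem}\label{nonegative}
The matrix $A$ has no negative resonances.
\end{lem}

\begin{proof}
Otherwise, take a negative resonance $(j;k)$ of least degree $e\ge2$, and put $m=R_{j;k}$. Choose $F=x^mP(y)$, with $P$ homogeneous of degree $e$, outside the image of $\cL_A$ on such maps. By the minimality of $e$, equation \eqref{basic} forces the parts of $\psi$ and $G$ of degree less than $e$ to vanish. In degree $e$ it reads $\cL_A\psi_e+G_e=F$, and the coefficient of $x^m$ gives a contradiction.
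\end{proof}

Let $\mathcal B$ be the Banach space of the maps $F=O(|y|^2)$ with $|F|_{2,1}<\infty$. Let $A_\tau$ be the matrix obtained by replacing each entry $1$ of $A_N$, in position $(k,k+1)$, by a parameter $\tau_k\in\C$.

For $F\in\mathcal B$, equation \eqref{basic} with $A_\tau$ in place of $A$ has a unique formal solution. Indeed, in degree $e$ it reads $\cL_{A_\tau}\psi_e+G_e=S_e$, where $S_e$ involves only $F$ and terms of lower degree. By Lemma \ref{nonegative}, $\cL_{A_\tau}$ has a bounded inverse on the maps of degree $e$ that contain only negative powers of $x$. This inverse is a finite Neumann series, polynomial in $\tau$. Thus $G_e=\Pi_+S_e$ and $\psi_e=\cL_{A_\tau}^{-1}\Pi_-S_e$. By induction, $\psi_e$ and $G_e$ are continuous polynomials in $(F,\tau)$, of degree at most $e-1$ in $F$. Denote the coefficients of $\psi$ by $\psi_{m,j}(F,\tau)$.

The next lemma exploits this degree bound in the manner of Ilyashenko \cite{Il} and P\'erez-Marco \cite{PM}.

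\begin{lem}\label{uniform}
There is $K>1$ such that $|\psi_{m,j}(F,\tau)|\le K^{|j|}$ for all $m,j$, whenever $|F|_{2,1}\le2$ and all $|\tau_k|\le1$.
\end{lem}

\begin{proof}
First let all $\tau_k=1$. The sets $\{F:|\psi_{m,j}(F,\tau)|\le K^{|j|}\text{ for all }m,j\}$, $K\in\mathbb N$, are closed. They cover $\mathcal B$ by Lemma \ref{factor} and uniqueness. By Baire's theorem, one of them contains a closed ball, say of radius $\varepsilon$. A polynomial $q$ of degree at most $|j|$ in one variable satisfies
\[ |q(t)|\le\max(1,|t|/\varepsilon)^{|j|}\max_{|s|\le\varepsilon}|q(s)|. \]
Applying this on the complex lines through the center of the ball, and enlarging $K$, we obtain the estimate for $|F|_{2,1}\le2$.

If all $|\tau_k|=1$, then $A_\tau$ is conjugate to $A$ by a diagonal unitary matrix. This conjugation preserves the moduli of all coefficients, so the same estimate holds. The maximum principle extends it to $|\tau_k|\le1$.
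\end{proof}

\subsection*{Proof of Theorem \ref{thmC}}
The constants $C_1,C_2,\dots$ depend only on $A$. Consider a monomial
\[ V=x^{-M}y^Je_k,\qquad M\ge1,\quad|J|\ge2,\qquad\text{and put}\quad\delta=-M-R_{J;k}\ne0. \]
For $\tau=0$ and $F=tV$, the derivative $\dot\psi=\partial_t\psi|_{t=0}$ equals $V/\delta$. Lemma \ref{uniform} and Cauchy's inequality on $|t|\le2^{-M}$ give $1\le2^MK^{|J|}|\delta|$. If $|\delta|\le1$, then $M\le C_1|J|$. This proves \eqref{cremer} for $m<0$.

Now let $U=x^my^je_k$ and $\theta=m-R_{j;k}$, in one of two situations:
\begin{itemize}
\item[(i)] $(j;k)$ is central, $|j|\ge2$ and $m\ge0$;
\item[(ii)] the central block has an entry $1$ in position $(k,k+1)$, $j=e_{k+1}$ and $m=0$.
\end{itemize}
We claim that $|\theta|\ge K_0^{-|j|}$ for a suitable $K_0$. In case (i) this completes the proof of \eqref{cremer} and excludes central resonances of degree at least two. In case (ii) we have $\theta=0$, so this case cannot occur. Hence the claim implies (C) and, with Lemma \ref{nonegative}, the theorem.

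Put $s=2^{-m}$. In case (i) take $\tau=0$ and $F=sU+tV$. In case (ii) take $\tau_k=1$, the other parameters zero, and $F=tV$. In both cases $\psi=0$ at $t=0$, and differentiating \eqref{basic} gives
\[ \cL\dot\psi+s\,\Pi_-[U,\dot\psi]=V. \]
We have $[U,V]=(J_k-j_k)\,x^{m-M}y^{J+j-e_k}e_k$, and $\cL$ multiplies this monomial by $\delta+\theta$. Let $l\ge1$ satisfy
\begin{equation}\label{range}
lm<M,\qquad J_k\ge2l+j_k .
\end{equation}
Iterating, we find that the coefficient of $x^{lm-M}y^{J+l(j-e_k)}e_k$ in $\dot\psi$ is
\[ (-s)^l\,\frac{\prod_{r=0}^{l-1}\bigl(J_k+r(j_k-1)-j_k\bigr)}{\prod_{r=0}^{l}(\delta+r\theta)}. \]
Each factor in the numerator is at least $l$. So Lemma \ref{uniform} and Cauchy's inequality yield
\begin{equation}\label{key}
l^l\le2^{M+lm}K^{|J|+l|j|}\bigl(|\delta|+l|\theta|\bigr)^{l+1}.
\end{equation}

It remains to choose $V$. We may assume that $|\theta|\le1$, so that $m\le C_2|j|$. Since $R_{j;k}\in W$, if $1\notin W$ and $m\ne0$ then $|\theta|\ge\dist(1,W)>0$, and there is nothing to prove. So assume that $1\in W$ or $m=0$.

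The cone $\mathcal C$ contains $-\mu_k$, and it contains $1-\mu_k$ if $1\in W$. Hence there is $\xi\in\R^n_{\ge0}$, depending only on $A$ and $k$, such that
\[ \xi_k\ge1,\qquad\sigma:=\langle\xi,\mu\rangle\in\R_{\ge0},\qquad\sigma\ge1\ \text{ if }1\in W. \]
Given $l\ge1$, set
\[ \kappa=l(m+|j|+2),\qquad J=(\lceil\kappa\xi_1\rceil,\dots,\lceil\kappa\xi_n\rceil),\qquad M=\lfloor\kappa\sigma\rfloor+1. \]
Then \eqref{range} holds, $M+|J|\le C_3l|j|$, and $|\delta|=|\langle J,\mu\rangle-M-\mu_k|\le C_4$. Therefore \eqref{key} gives
\[ 1\le C_5^{|j|}\Bigl(\frac{C_4}l+|\theta|\Bigr)\bigl(C_4+l|\theta|\bigr)^{1/l}. \]
Letting $l\to\infty$, we get $|\theta|\ge C_5^{-|j|}$. \qed

\subsection*{Proof of Corollary \ref{corE}}
Let $\Sigma$ be the closed set of the $\mu\in\C^n$ such that $0$ is in the convex hull of $-1,\mu_1,\dots,\mu_n$. It is the union of the real half-hyperplanes $\{\langle\xi,\mu\rangle\in\R_{\ge0}\}$, with $\xi\in\R^n_{\ge0}\setminus\{0\}$. So every complex hyperplane meets $\Sigma$ in a nowhere dense subset of $\Sigma$.

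By rational approximation, the hyperplanes $\{\langle q,\mu\rangle=M\}$, with $q\in\Z_{\ge0}^n\setminus\{0\}$ and $M\in\Z_{\ge1}$, have dense union in $\Sigma$. Hence, for each $K\in\mathbb N$, the $\mu\in\Sigma$ such that $|\langle q,\mu\rangle-M|<K^{-|q|}$ for some such $(q,M)$ form an open dense subset of $\Sigma$.

By Baire's theorem, arbitrarily near the spectrum of $A$ there is a $\mu'$ that lies in all these sets and for which $1,\mu_1',\dots,\mu_n'$ are rationally independent. Let $A'=\diag(\mu')+A_N$. All germs with linear part $e^{2\pi iA'}$ are formally linearizable. But for every $K_0$, inequality \eqref{cremer} fails with $m=-M$, $j=q+e_1$ and $k=1$, for a suitable $(q,M)$. By Theorem \ref{thmC}, $A'$ is not universal. \qed

\section{Main construction}\label{secmain}

From now until the end of Section \ref{sectail}, $A$ satisfies (B) and (C), and $c,d$ are the constants of Lemma \ref{cone}. We denote by $(v)$ the ideal generated by $y_{p+1},\dots,y_n$, and say that a vector lies in an ideal if its components do. Put $\Lambda'=\diag(\lambda_1,\dots,\lambda_p)$.

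By Lemma \ref{cone}(2) and (C), any $f$ as in \eqref{admissible} and any $N$ as in \eqref{normal} satisfy
\begin{equation}\label{center}
f(u,0)=(\Lambda'u,0),\qquad N\in(v).
\end{equation}
By Lemma \ref{cone}(3), their parts of a given degree in $v$ are polynomials.

Theorem \ref{thmB} rests on two propositions. The first handles the terms of low degree in $v$, and is the only place where (B) is used.

\begin{pro}\label{converge}
Let $h\in\diff(\C^n,0)$, let $f$ be as in \eqref{admissible}, and let $\hat\varphi$ be a formal diffeomorphism with $h\circ\hat\varphi=\hat\varphi\circ f$. Then, for $0\le e\le d$, the part $\varphi_e(u,v)$ of $\hat\varphi$ of degree $e$ in $v$ converges.
\end{pro}

The second removes all the remaining negative powers of $x$ at once.

\begin{pro}\label{tail}
Let $X=A_sy+N$ be a polynomial normal form and let $F\in\cA^n$ lie in $(v)^{d+1}$. Then there is a regular $G\in\cA^n$, lying in $(v)^{d+1}$, such that $X+G$ is equivalent to $X+F$.
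\end{pro}

\subsection*{Proof of Theorem \ref{thmB}}
One implication is Proposition \ref{necessary}. For the other, let $h$ be $A$-admissible. By Lemma \ref{suspension} we may assume that $h=T_1^Y$ for a system $Y$. Take $f$ and $\hat\varphi$ as in Proposition \ref{converge}, and put $\varphi=\varphi_0+\dots+\varphi_d\in\diff(\C^n,0)$.

By Lemma \ref{formal}, $f$ is the holonomy of a normal form. Deleting its terms of degree greater than $d$ in $v$ leaves a polynomial normal form $X$. By \eqref{center}, the maps $T_t^X$ preserve $\{v=0\}$. By the formula of Lemma \ref{formal}, $T_1^X\equiv f$ modulo $(v)^{d+1}$. Consequently
\[ h\circ\varphi\equiv\varphi\circ T_1^X\mod(v)^{d+1}. \]
So the family \eqref{lift} satisfies $\Phi_{t+1}\equiv\Phi_t$ modulo $(v)^{d+1}$. Its Taylor polynomial of degree $d$ in $v$ is therefore $1$-periodic, and defines $\Phi\in\cA^n$ with $\partial_y\Phi(x,0)$ invertible.

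Since $X$ is tangent to $\{v=0\}$, the truncation $\Phi$ satisfies \eqref{equiv} modulo $(v)^{d+1}$. In other words, $\Phi$ is an equivalence from $X+F$ to $Y$, for some $F\in(v)^{d+1}$. By Proposition \ref{tail}, $Y$ is equivalent to a regular system $X+G$ with $G\in(v)^{d+1}$. This system has residue $A$, and its holonomy is conjugate to $h$. \qed

\subsection*{Proof of Theorem \ref{thmA}}
Here $p=0$, so Theorem \ref{thmB} applies. By Lemma \ref{cone}(1), negative resonances have degree at most $d$.

Suppose that $h$ has the same $\nu$-jet as an admissible germ. Then it is formally conjugate to a map with the same $\nu$-jet as some $f$ in \eqref{admissible}. The semisimple part of $df(0)$ is $\Lambda$. So the Poincar\'e--Dulac procedure removes the non-resonant terms of degree greater than $\nu$ without changing the $\nu$-jet. The resonances in those degrees are not negative, so $h$ is admissible. \qed

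\section{Proof of Proposition \ref{converge}}\label{secconv}

If $p=0$, each $\varphi_e$ is a polynomial. So assume that $p\ge1$. The next lemma is a variant of P\"oschel's invariant manifold theorem \cite{Po} that allows Jordan blocks and finitely many resonances. Its proof is the counting argument of Siegel and Brjuno \cite{Br}.

\begin{lem}\label{siegel}
Let $g\colon(\C^q,0)\to(\C^q,0)$ be holomorphic. Suppose that each eigenvalue of $dg(0)$ has the form $\exp(2\pi iR_{(0,\beta);k})$ with $0\le|\beta|\le d$. Then every formal series $\phi=\sum_{|\alpha|\ge1}\phi_\alpha u^\alpha$ satisfying $\phi(\Lambda'u)=g(\phi(u))$ converges.
\end{lem}

\begin{proof}
Let $\Theta$ be a set of at most $q$ pairs $(\beta,k)$ that give all the eigenvalues. Call $\alpha$ \emph{exceptional} if $|\alpha|=1$ or if $R_{(\alpha,\beta);k}\in\Z$ for some $(\beta,k)\in\Theta$. By Lemma \ref{cone}(3) there are finitely many such $\alpha$. Put $\epsilon_\alpha=1$ for them. For the others, let $\epsilon_\alpha$ be the minimum of $1$ and the numbers $\dist(R_{(\alpha,\beta);k},\Z)$, $(\beta,k)\in\Theta$.

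For non-exceptional $\alpha$, the distance from $\lambda^\alpha=\lambda_1^{\alpha_1}\cdots\lambda_p^{\alpha_p}$ to the spectrum of $dg(0)$ is at least a constant times $\epsilon_\alpha$. So the norm of $(\lambda^\alpha-dg(0))^{-1}$ is at most a constant times $\epsilon_\alpha^{-q}$. Hence, for some $C>0$,
\[ |\phi_\alpha|\le\epsilon_\alpha^{-q}\sum_{r\ge2}C^r\sum_{\alpha^1+\dots+\alpha^r=\alpha}|\phi_{\alpha^1}|\cdots|\phi_{\alpha^r}|. \]
By the implicit function theorem, the equation
\[ \sigma=\sum_{\alpha\text{ exceptional}}|\phi_\alpha|u^\alpha+\sum_{r\ge2}C^r\sigma^r \]
has a convergent solution $\sigma=\sum_{|\alpha|\ge1}\sigma_\alpha u^\alpha$, with $\sigma_\alpha\ge0$. Define $\Delta_\alpha=1$ for $|\alpha|=1$. Otherwise define $\Delta_\alpha=\epsilon_\alpha^{-1}\max\Delta_{\alpha^1}\cdots\Delta_{\alpha^r}$, the maximum being over the decompositions of $\alpha$ into $r\ge2$ non-zero parts. By induction $|\phi_\alpha|\le\sigma_\alpha\Delta_\alpha^q$. It remains to show that $\log\Delta_\alpha=O(|\alpha|)$.

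The number $\Delta_\alpha$ is the product of $\epsilon_\gamma^{-1}$ over the vertices $\gamma$ of a tree with root $\alpha$, in which each vertex other than a leaf is the sum of its children. The tree has fewer than $2|\alpha|$ vertices. Put $\Omega(s)=\frac12\omega_d(s+d)$. Fix $s\ge1$ and $(\beta,k)\in\Theta$, and mark the non-exceptional vertices $\gamma$ with $\dist(R_{(\gamma,\beta);k},\Z)<\Omega(s)$.

By the definition of $\omega_d$, a marked vertex has $|\gamma|>s$. If $\tilde\gamma$ is a marked descendant of a marked vertex $\gamma$, then
\[ R_{(\gamma-\tilde\gamma+e_1,0);1}=R_{(\gamma,\beta);k}-R_{(\tilde\gamma,\beta);k} \]
is at distance less than $\omega_d(s+d)$ from $\Z$. By (C) it is not an integer, so $|\gamma-\tilde\gamma|>s$.

Give each marked $\gamma$ the mass $|\gamma|-\sum|\tilde\gamma|$, the sum being over its nearest marked descendants. The masses are non-negative and their total is at most $|\alpha|$. A marked vertex with at most one nearest marked descendant has mass greater than $s$. The other marked vertices are no more numerous than those without marked descendants. So at most $2|\alpha|/s$ vertices are marked.

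Thus at most $2q|\alpha|/s$ vertices satisfy $\epsilon_\gamma<\Omega(s)$. Also $\epsilon_\gamma\ge\Omega(|\gamma|)$ for every $\gamma$. Sorting the vertices by the position of $\epsilon_\gamma$ among the numbers $\Omega(2^r)$, we get
\[ \log\Delta_\alpha\le2|\alpha|\log\frac1{\Omega(1)}+2q|\alpha|\sum_{r\ge0}2^{-r}\log\frac1{\Omega(2^{r+1})}. \]
The series converges by (B).
\end{proof}

We prove Proposition \ref{converge} by induction on $e$. By \eqref{center}, $\varphi_0(\Lambda'u)=h(\varphi_0(u))$. The eigenvalues of $dh(0)$ are the $\lambda_k$, so $\varphi_0$ converges by Lemma \ref{siegel}.

Let $1\le e\le d$. The last $n-p$ components of $f$ have the form $P(u)v+O(|v|^2)$, where $P$ is polynomial and $P(0)$ has eigenvalues $\lambda_{p+1},\dots,\lambda_n$. The part of degree $e$ in $v$ of the conjugacy equation is
\[ \varphi_e(\Lambda'u,P(u)v)=dh(\varphi_0(u))\,\varphi_e(u,v)+c_e(u,v). \]
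Here $c_e$ is a polynomial expression in the parts of $f$ of degree at most $e$ in $v$, the derivatives of $h$ at $\varphi_0(u)$, and the derivatives of $\varphi_0,\dots,\varphi_{e-1}$. So it converges.

Regard $z(u)=\varphi_e(u,\cdot)$ as taking values in the finite-dimensional space of homogeneous maps $\C^{n-p}\to\C^n$ of degree $e$. Then
\[ z(\Lambda'u)=Q(u)z(u)+b(u),\qquad Q(u)z=dh(\varphi_0(u))\circ z\circ P(u)^{-1}, \]
with $b$ convergent. The eigenvalues of $Q(0)$ are the numbers $\exp(2\pi iR_{(0,\beta);k})$ with $|\beta|=e$. So Lemma \ref{siegel} applies to $\phi(u)=(u,z(u)-z(0))$ and
\[ g(u,\zeta)=\bigl(\Lambda'u,\ Q(u)(\zeta+z(0))+b(u)-z(0)\bigr). \]
Hence $\varphi_e$ converges. \qed

\section{A weighted algebra and the proof of Proposition \ref{tail}}\label{sectail}

If $p=n$, then $(v)=0$ and there is nothing to prove, so assume that $p<n$. By Lemma \ref{cone}(1), inverting $\cL$ on negative powers of $x$ gains a derivative in $v$, but not one in $u$. We compensate with binomial weights, like those of the classical Cauchy--Kovalevskaya majorants. Put $w(a,b)=a!\,b!/(a+b)!$. Given $\rho>1$, define for $f\in(v)$
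\[ \|f\|=\sum|f_{m,j}|\,\rho^{|m|}\,w(|j'|,|j''|-1),\qquad Ef=\sum|j''|\,f_{m,j}x^my^j . \]
We have $|f|_{\rho,1/2}\le\|f\|\le|f|_{\rho,1}$. In particular, series of finite norm belong to $\cA$.

\begin{lem}\label{algebra}
Let $f,g\in(v)$ and $1\le k\le n$.
\begin{enumerate}
\item $\|fg\|\le\|f\|\,\|g\|$ and $\|y_kf\|\le\|f\|$.
\item $\|g\,\partial f/\partial y_k\|\le\|g\|\,\|Ef\|$.
\item If the vectors $\psi,\tilde\psi\in(v)$ have norm at most $1$, then
\[ \|H(x,y+\psi)-H(x,y+\tilde\psi)\|\le|H|_{\rho,3}\,\|\psi-\tilde\psi\|. \]
\end{enumerate}
\end{lem}

\begin{proof}
The function $w$ is non-increasing in each variable. It satisfies $w(a+a',b+b')\le w(a,b)\,w(a',b')$, because $\binom{a+b}a\binom{a'+b'}{a'}\le\binom{a+a'+b+b'}{a+a'}$. This gives (1), and (3) follows from (1) by the argument used for \eqref{compose}.

For (2) we may take $f$ and $g$ to be monomials, of bidegrees $(a,b)$ and $(a',b')$ in $(u,v)$, with $b,b'\ge1$. For a derivative in $v$ we use
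\[ b\,w(a+a',b+b'-2)\le b\,w(a,b-1)\,w(a',b'-1). \]
For a derivative in $u$, with $a\ge1$, we use
\[ a\,w(a+a'-1,b+b'-1)\le a\,w(a-1,b)\,w(a',b'-1) \]
and the identity $a\,w(a-1,b)=b\,w(a,b-1)$.
\end{proof}

\subsection*{Proof of Proposition \ref{tail}}
Put $\eta=c/12$, and take $\rho>1$ close to $1$. The linear part of $N$ in $y$ is strictly triangular for the order fixed in Section \ref{secformal}. So a constant diagonal change of coordinates makes it as small as we wish. A homothety then does the same for $F$ and the other terms of $N$. These changes preserve $A_s$, the ideal $(v)$ and regularity. We may thus assume that
\[ |N|_{\rho,3}+|F|_{\rho,3}\le\eta. \]

Let $\mathcal E$ be the Banach space of the vectors $\zeta\in(v)^{d+1}$ with $\|\zeta\|<\infty$. To $\zeta\in\mathcal E$ we associate $G=\Pi_+\zeta$ and $\psi=\cL^{-1}\Pi_-\zeta$. By Lemma \ref{cone}(1),
\[ \|G\|\le\|\zeta\|,\qquad\|\psi\|\le\|E\psi\|\le\|\zeta\|/c. \]
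Put $H=N+F$. By \eqref{equiv}, the map $y+\psi$ is an equivalence from $X+G$ to $X+F$ exactly when
\[ \zeta=\mathcal T\zeta:=F+\bigl(H(x,y+\psi)-H(x,y)\bigr)-\partial_y\psi\cdot(N+G). \]
Since $N\in(v)$, the right-hand side lies in $(v)^{d+1}$. For $\zeta$ and $\tilde\zeta$ of norm at most $2\eta$, Lemma \ref{algebra} gives
\begin{align*}
\|\mathcal T\zeta-\mathcal T\tilde\zeta\|&\le\eta\,\|\psi-\tilde\psi\|+\|E(\psi-\tilde\psi)\|\,\|N+G\|+\|E\tilde\psi\|\,\|G-\tilde G\|\\
&\le\frac{\eta+3\eta+2\eta}c\,\|\zeta-\tilde\zeta\|=\frac12\|\zeta-\tilde\zeta\|.
\end{align*}
Moreover $\|\mathcal T0\|=\|F\|\le\eta$. So $\mathcal T$ is a contraction of the closed ball of radius $2\eta$, and its fixed point provides $G$ and the equivalence. \qed

\section{An application to analytic moduli}\label{secapp}

Say that two foliations \eqref{system} are \emph{analytically equivalent} if they correspond under a germ of biholomorphism preserving $\{x=0\}$ and $\{y=0\}$. Extending results of Mattei and Moussu \cite{MM}, Elizarov and Ilyashenko \cite{EI} and Reis \cite{Re}, Chaves \cite[Main Theorem]{Ch} proved the following. If $A$ has no negative resonances of any degree $|j|\ge1$, then two systems \eqref{system} with holomorphically conjugate holonomies define analytically equivalent foliations. Combining this with Corollary \ref{corD} and Proposition \ref{necessary}, we obtain a complete reduction to discrete dynamics.

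\begin{cor}
Suppose that $A$ satisfies {\rm(B)} and has no negative resonances. The holonomy maps the analytic classes of foliations \eqref{system} injectively into the holomorphic conjugacy classes of germs with linear part conjugate to $e^{2\pi iA}$. This map is a bijection if and only if {\rm(C)} holds.
\end{cor}

\begin{rem}
Resonances of degree one cannot be ignored here, even when all eigenvalues are negative. The matrix $A=\diag(-1,-2)$ has no negative resonance of degree at least two, and it is universal by Theorem \ref{thmA}. The systems \eqref{system} with $G=(0,y_1^2)$ and with $G=(x^3y_2^2,0)$ have holonomies
\[ (y_1,\ y_2+2\pi i\,y_1^2)\qquad\text{and}\qquad(y_1+2\pi i\,y_2^2,\ y_2), \]
which are conjugate by the exchange of coordinates. The first foliation has a single separatrix in $\{x=0\}$, while the second has infinitely many. So they are not analytically equivalent.
\end{rem}

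\begin{thebibliography}{99}

\bibitem{Br} A. D. Brjuno, \emph{Analytic form of differential equations}, Trans. Moscow Math. Soc. \textbf{25} (1971), 131--288; \textbf{26} (1972), 199--239.

\bibitem{Ch} F. Chaves, \emph{Holonomy and equivalence of analytic foliations}, arXiv:2012.03638.

\bibitem{DL} A. A. Diaw and F. Loray, \emph{Pairs of foliations and Mattei--Moussu's theorem}, arXiv:2008.00719.

\bibitem{EI} P. M. Elizarov and Yu. S. Ilyashenko, \emph{Remarks on the orbital analytic classification of germs of vector fields}, Math. USSR Sb. \textbf{49} (1984), 111--124.

\bibitem{Il} Yu. S. Ilyashenko, \emph{Divergence of series reducing an analytic differential equation to linear normal form at a singular point}, Funct. Anal. Appl. \textbf{13} (1979), 227--229.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. \textbf{86}, Amer. Math. Soc., 2008.

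\bibitem{MR} J. Martinet and J.-P. Ramis, \emph{Classification analytique des \'equations diff\'erentielles non lin\'eaires r\'esonnantes du premier ordre}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 571--621.

\bibitem{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 469--523.

\bibitem{PM} R. P\'erez-Marco, \emph{Total convergence or general divergence in small divisors}, Comm. Math. Phys. \textbf{223} (2001), 451--464.

\bibitem{PY} R. P\'erez-Marco and J.-C. Yoccoz, \emph{Germes de feuilletages holomorphes \`a holonomie prescrite}, Ast\'erisque \textbf{222} (1994), 345--371.

\bibitem{Po} J. P\"oschel, \emph{On invariant manifolds of complex analytic mappings near fixed points}, Expo. Math. \textbf{4} (1986), 97--109.

\bibitem{Re} H. Reis, \emph{Equivalence and semi-completude of foliations}, Nonlinear Anal. \textbf{64} (2006), 1654--1665.

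\bibitem{RR} J. Rib\'on and R. Rosas, \emph{Nondegenerate germs of holomorphic foliations with prescribed holonomy}, arXiv:2301.09707.

\bibitem{Siu} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. \textbf{38} (1976), 89--100.

\bibitem{Yo} J.-C. Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque \textbf{231} (1995), 3--88.

\end{thebibliography}

\end{document}
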